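# The critical bipartite configuration model with arbitrary degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the critical window of the bipartite configuration model and identify all subsequential limits of the component sizes at the critical scale. We assume no moment bounds, no regular variation and no balance between the two sides. When the window shrinks, the limit is given by the excursions of an Aldous–Limic process, and the surplus converges too. When it does not shrink, the limit is a rank-two random graph on the high-degree vertices.

## 1. Results

Let $L$ and $R$ be vertex sets with prescribed degrees $d_v\ge1$, each side having total degree $N$. The bipartite configuration model $G$ matches left and right half-edges uniformly at random. Everything depends on an index $n\to\infty$. We write $\sigma\in\{L,R\}$ for a side, $\bar\sigma$ for the other side, and $(x)_k$ for a falling factorial.

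For a component $C$, let $k_\sigma(C)=|C\cap\sigma|$, and let $\operatorname{sp}(C)$ be its number of edges minus $|C|-1$. The numbers $k_L(C)$ are the component sizes of the associated random intersection graph, or random hypergraph.

### Previous results

Van der Hofstad, Komjáthy and Vadon [13] located the phase transition. The best critical result I know for this model is due to Clancy [4, Theorems 2.3 and 2.8]. He assumes that $|R|/|L|$ has a positive finite limit, and proves $\ell^2$ convergence of the component sizes in two cases.

1. The third moments converge and the maximum degree is $o(n^{1/3})$. The limit is Brownian, as in Aldous [1].
2. The second moments converge, and the third moments are carried by degrees of regularly varying order with exponent $1/(\tau-1)$, where $\tau\in(3,4)$. These degrees have a limiting profile in $\ell^3\setminus\ell^2$. The limit comes from a pure-jump process of Aldous and Limic [2].

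The ordinary configuration model is the case where all right degrees are 2. For it, limits in these two regimes are due to Riordan [16], Joseph [15] and Dhara, van der Hofstad, van Leeuwaarden and Sen [8, 9]. Percolation with $\tau\in(2,3)$ is treated in [7]. For more general degrees with $\max d_v^3=o(\sum d_v^3)$, Hatami and Molloy [11] and van der Hofstad, Janson and Luczak [12] found the order of the largest component, but not its limit law.

Unbalanced sides have been treated for graphs with *independent edges* by Federico [10], Wang [18] and Clancy [5]. Those results do not cover prescribed degrees.

### The scales

Put
$$\nu_\sigma=\frac1N\sum_{v\in\sigma}(d_v)_2,\qquad \mu_\sigma=1+\nu_\sigma,\qquad V_\sigma=\sum_{v\in\sigma}d_v(d_v-\mu_\sigma)^2,\qquad \nu=\nu_L\nu_R .$$
Assume $\nu>0$, and define
$$\varepsilon^3=\sum_\sigma\frac{V_\sigma}{(N\nu_\sigma)^{3/2}},\qquad a_\sigma=\varepsilon\sqrt{N\nu_\sigma},\qquad b_\sigma=\frac N{a_\sigma},\qquad \lambda_n=\frac{\log\nu}{\varepsilon^2}.$$
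The window is $\log\nu=O(\varepsilon^2)$. The rescaled size of a component is
$$\mathbf k(C)=\big(k_L(C)/b_L,\ k_R(C)/b_R\big).$$
Our only hypothesis is
$$\nu=O(1),\qquad a_L\to\infty,\qquad a_R\to\infty. \tag{H}$$
Inside the window, (H) can fail only if, along a subsequence, $\sum_{v\in\sigma}(d_v)_2$ is bounded for one side, or all but boundedly many vertices have degree 2. This is shown in Section 2.

Label the vertices $(\sigma,1),(\sigma,2),\dots$ by decreasing degree. Under (H), both $\varepsilon$ and $d_v/a_\sigma$ are bounded. So every sequence has a subsequence along which
$$\varepsilon\to\varepsilon_0,\qquad \lambda_n\to\lambda\in[-\infty,\infty],\qquad d_v/a_\sigma\to\beta_v\quad\text{for each }v=(\sigma,i). \tag{1}$$
Call $v$ a *hub* if $\beta_v>0$. Set
$$\kappa=1-\sum_v\beta_v^3\ge0,\qquad \theta_\sigma=\sum_{v\in\sigma}\beta_v^2,\qquad \theta=\begin{cases}\theta_L+\theta_R,&\kappa=0,\\ \infty,&\kappa>0.\end{cases}$$

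### The two limits

Let $B$ be a standard Brownian motion and let $\xi_v$ be exponential with rate $\beta_v$, all independent. Put
$$W(t)=\sqrt\kappa\,B(t)+\lambda t-\frac{\kappa t^2}2+\sum_v\beta_v\big(\mathbf 1\{\xi_v\le t\}-\beta_vt\big),\qquad I(t)=\inf_{s\le t}W(s).$$
An *excursion* is a maximal open interval $e$ on which $I$ is constant. Given $W$, let the $S_e$ be independent Poisson variables with means $\int_e(W-I)$.

For the second limit, suppose that $\varepsilon_0>0$ and $\lambda>-\infty$. We will see that $\kappa=0$ and that $\alpha_\sigma:=1-\varepsilon_0^2\theta_\sigma\in[0,1]$. Let $r_0=\lim\nu^{-1/2}$. If $\alpha_L\alpha_R<r_0^2$, define
$$Q=\frac{\varepsilon_0^2}{r_0^2-\alpha_L\alpha_R}\begin{pmatrix}\alpha_R&r_0\\ r_0&\alpha_L\end{pmatrix},$$
with rows and columns indexed by $L,R$. Let $\mathcal H$ be the graph on the hubs in which $u\in\sigma$ and $v\in\sigma'$ are joined independently with probability $1-\exp(-Q_{\sigma\sigma'}\beta_u\beta_v)$. For a set $\mathcal A$ of hubs, let $\mathbf w(\mathcal A)$ be the vector with coordinates $\sum_{v\in\mathcal A\cap\sigma}\beta_v$.

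Convergence of a family of points means convergence in law of its counting measure, vaguely on $[0,\infty]^2\setminus\{0\}$. Surplus marks take values in the compact space $\{0,1,\dots,\infty\}$. In particular, the ranked sizes on either side converge in $\ell^\infty$.

**Theorem 1.** *Assume (H) and (1).*

**(A)** *If $\varepsilon_0=0$ and $-\infty<\lambda<\theta$, then*
$$\big\{(\mathbf k(C),\operatorname{sp}(C))\big\}_C\ \Rightarrow\ \big\{((|e|,|e|),S_e)\big\}_e .$$
*Suppose also that $\theta=\infty$. List the components $C_j$ by decreasing size and the excursion lengths $\gamma_j$ in decreasing order. Then, jointly for both sides,*
$$\big((k_\sigma(C_j)-1)/b_\sigma\big)_{j\ge1}\Rightarrow(\gamma_j)_{j\ge1}\quad\text{in }\ell^2,$$
*where finite sequences are padded with zeros. Both statements also hold when $G$ is conditioned to have no cycle of length at most $2g$, for any fixed $g$. The case $g=1$ is the uniform simple bipartite graph.*

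**(B)** *If $\varepsilon_0>0$, $\lambda>-\infty$ and $\alpha_L\alpha_R<r_0^2$, then*
$$\{\mathbf k(C)\}_C\ \Rightarrow\ \{Q\,\mathbf w(\mathcal K):\mathcal K\text{ a component of }\mathcal H\}.$$

**(C)** *If $\lambda=-\infty$, then $\max_C\max_\sigma k_\sigma(C)/b_\sigma\to0$ in probability.*

**(D)** *In all remaining cases, $\max_C\min_\sigma k_\sigma(C)/b_\sigma\to\infty$ in probability.*

### What is new

Both main theorems of [4] are cases of (A) with $\theta=\infty$ and $\nu_L,\nu_R\asymp1$, with $\kappa=1$ and $\kappa=0$ respectively. There $N=o(b_\sigma^2)$, so the "$-1$" can be dropped. Theorem 1 adds the following.

- The two sides may have any relative size, and even the mean degrees may diverge.
- The limit may have a Brownian part and jumps together, or have bounded variation.
- Part (A) includes the surplus, simple bipartite graphs and linear hypergraphs.
- Parts (C) and (D) show that the conditions in (A) and (B) are necessary for a nontrivial limit at these scales.
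- Part (B) is a new type of limit for this model. Since $\det Q\ne0$, the left and right sizes of large components need not be proportional.

The theorem also gives a new result for the ordinary configuration model.

**Corollary 2.** *Let $d_1\ge d_2\ge\cdots\ge1$ be a degree sequence with even sum $N$. Put*
$$\nu_*=\frac1N\sum_i(d_i)_2,\qquad a=\Big(\sum_i(d_i)_3\Big)^{1/3},\qquad \omega=\frac{a^2}{N\nu_*}.$$
*Suppose that $a/\nu_*\to\infty$, $\omega\to0$ and $d_i/a\to\beta_i$. Define $\kappa,\theta,W$ from $(\beta_i)$ as above. Retain each edge of the configuration model with probability $p\in(0,1]$, where $p\nu_*=1+(\lambda+o(1))\omega$ and $-\infty<\lambda<\theta$. Then the clusters satisfy*
$$\{(a|C|/N,\operatorname{sp}(C))\}_C\Rightarrow\{(|e|,S_e)\}_e .$$
*For $p=1$, the same holds for the uniform simple graph with these degrees.*

With $p=1$ and $\beta=0$, this identifies the subsequential limits in the critical-window theorem of [12]: they are Aldous's Brownian laws. It also covers the boundary exponents for $d_i=\lceil(n/i)^{1/(\tau-1)}\rceil$:

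| exponent | order of cluster sizes | order of $\omega$ | limit parameters |
|---|---|---|---|
| $\tau=4$ | $n^{2/3}(\log n)^{-1/3}$ | $n^{-1/3}(\log n)^{2/3}$ | $\kappa=1$ |
| $\tau=3$ | $n^{1/2}$ | $1/\log n$ | $\kappa=0,\ \beta_i\propto i^{-1/2}$ |

I make no claim about metric limits, or about surplus and simple graphs in case (B).

**Methods.** Exponential clocks and the comparison with a Lévy process come from [1, 2]. Using one size-biased order for each side follows [4]. Path counting is due to Janson [14], and its use on the unexplored graph follows [8, 9]. The clock description of $\mathcal H$ is related to [6]. The main new ingredients are the symmetric identity (6) and the third-moment bound in Lemma 5.

We use two standard facts about the Skorokhod $J_1$ topology [19]. Addition is continuous at pairs without common jumps. Composition with nondecreasing time changes that tend to the identity preserves limits.

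## 2. Elementary estimates

Put
$$r=\nu^{-1/2},\qquad h=a_L^{-1}+a_R^{-1},\qquad \Lambda=(1-r)/\varepsilon^2,\qquad b=b_L+b_R .$$
The definitions give
$$\sum_\sigma\frac{V_\sigma}{a_\sigma^3}=1,\quad \frac{\nu_\sigma b_\sigma}{a_\sigma}=\frac1{\varepsilon^2},\quad \frac{b_{\bar\sigma}}{a_\sigma}=\frac r{\varepsilon^2},\quad \frac{\nu_\sigma}{a_\sigma}=\frac1{ra_{\bar\sigma}},\quad N\nu_{\bar\sigma}=\nu\varepsilon^2b_\sigma^2. \tag{2}$$
Let $\Delta_\sigma$ be the maximum degree on side $\sigma$. Then
$$V_\sigma\le\sum_{v\in\sigma} d_v(d_v-1)^2\le(\Delta_\sigma-1)N\nu_\sigma\le(N\nu_\sigma)^{3/2},$$
so $\varepsilon^3\le2$. Also $(\Delta_\sigma-\mu_\sigma)^3\le V_\sigma\le a_\sigma^3$. Hence (H) and (2) imply
$$h\to0,\qquad \mu_\sigma=o(a_\sigma),\qquad b_\sigma\to\infty,\qquad \Delta_\sigma=O(a_\sigma). \tag{3}$$
By Cauchy–Schwarz, side $\sigma$ has at least $N/\mu_\sigma\gg b_\sigma$ vertices.

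It suffices to prove the theorem along subsequences on which each $V_\sigma/a_\sigma^3$ converges. By Fatou's lemma, its limit is $\kappa_\sigma+\sum_{v\in\sigma}\beta_v^3$ for some $\kappa_\sigma\ge0$. By (2), $\kappa_L+\kappa_R=\kappa$.

Suppose $\varepsilon_0>0$. Since $\sum_{v\in\sigma}(d_v)_2/a_\sigma^2=\varepsilon^{-2}$, we have $\theta_\sigma\le\varepsilon_0^{-2}$. Moreover $\sum_{v\in\sigma} d_v|d_v-\mu_\sigma|\le2N\nu_\sigma$. So the vertices after the $m$th contribute at most $2\beta_{(\sigma,m)}\varepsilon_0^{-2}+o(1)$ to $V_\sigma/a_\sigma^3$. Letting $m\to\infty$ gives $\kappa_\sigma=0$.

If $\lambda$ is finite, then $r\asymp1$ and $\Lambda=O(1)$. Put
$$D_\sigma=\sum_{v\in\sigma}(d_v)_3=V_\sigma+N\nu_\sigma(\nu_\sigma-1).$$
For finite $\lambda$, (2) gives
$$D_L/a_L^3+D_R/a_R^3=1+h\Lambda/r\to1. \tag{4}$$

**The scope of (H).** Suppose that $\log\nu=O(\varepsilon^2)$ and (H) fails. Passing to subsequences, assume that $\nu_R\le\nu_L$, that $a_R$ is bounded, and that $N\nu_R$ is either bounded or divergent. The bounded case is the first exception in Section 1.

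If $N\nu_R\to\infty$, then $\varepsilon\to0$, $\nu\to1$ and $\nu_R\le1+o(1)$. As $V_R\le a_R^3$ is bounded, the right degrees are bounded and all but boundedly many are equal. Their common value must be 2, because $N\nu_R\to\infty$ and $\nu_R\le1+o(1)$. Thus $\nu_R,\nu_L\to1$. Then $a_L$ and $V_L$ are bounded, so all but boundedly many left degrees are also 2.

## 3. Size-biased sums

Order the two sides independently, each by sampling without replacement proportionally to degree. Let $F$ be a finite set of hubs. Define
$$X^{n,F}_\sigma(s)=\frac1{a_\sigma}\sum(d_v-\mu_\sigma),$$
where the sum is over the $v\in\sigma$ that belong to $F$ or have rank at most $b_\sigma s$. Let $U^n_\sigma(s)$ be the sum of $(d_v-\mu_\sigma)^2/a_\sigma^2$ over the $v\in\sigma$ of rank at most $b_\sigma s$.

**Lemma 3.** *Jointly in $\sigma$ and $F$, the process $X_\sigma^{n,F}$ converges in law in $J_1$ to*
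$$X^F_\sigma(s)=\sqrt{\kappa_\sigma}B_\sigma(s)-\frac{\kappa_\sigma s^2}2+\sum_{v\in\sigma}\beta_v\big(\mathbf 1\{v\in F\text{ or }\xi_v\le s\}-\beta_vs\big),$$
*where $B_L,B_R$ are standard Brownian motions, independent of each other and of the $\xi_v$. For each $s$,*
$$U^n_\sigma(s)\Rightarrow U_\sigma(s):=\kappa_\sigma s+\sum_{v\in\sigma}\beta_v^2\mathbf 1\{\xi_v\le s\}.$$
*Each hub has rank $O_P(b_\sigma)$.*

*Proof.* Fix a side and omit $\sigma$. Put $w_i=d_i/a$, $\eta=\mu/a\to0$ and $x_i=w_i-\eta$. Then
$$\sum_i w_ix_i=0,\qquad \sum_i w_ix_i^2\to\kappa+\sum_i\beta_i^3 .$$
Generate the order by independent exponential clocks $\xi_i^n$ of rates $w_i$. Write $\chi_i(s)=\mathbf 1\{\xi^n_i\le s\}$ and $p_i(s)=\mathbb E\chi_i(s)$.

We have $\sum w_i=b$ and $\sum w_i^2=b\eta$. So $\sum\chi_i(s)$ has mean $bs(1+o(1))$ and variance at most $bs$. By monotonicity, the time of ring number $\lfloor bs\rfloor$ tends to $s$, locally uniformly in probability. This proves the claim about ranks. It also reduces the other claims to the sums $\sum x_i\chi_i$ and $\sum x_i^2\chi_i$.

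Let $\phi(y)=(1-e^{-y})/y$, so that $|\phi'|\le\frac12$ and $\phi'(0)=-\frac12$. Let $M_i(s)=\chi_i(s)-w_i(s\wedge\xi_i^n)$, a martingale. Since $\sum w_ix_i=0$,
$$\sum_i x_i\chi_i(s)=\sum_i\Big[x_iM_i(s)-w_ix_i\int_0^s(\chi_i-p_i)\,du+s\,w_ix_i\big(\phi(w_is)-\phi(\eta s)\big)\Big]. \tag{5}$$
Sum each of the three terms over a set $\mathcal I$ of indices, with $s\le T$.

- The supremum of the first sum has second moment at most $4T\sum_{\mathcal I}w_ix_i^2$, by Doob's inequality.
- The supremum of the second has second moment at most $T^3\sum_{\mathcal I}w_i^3x_i^2$, by Cauchy–Schwarz and independence.
- The third equals $s^2\sum_{\mathcal I}w_ix_i^2\phi'(y_i)$ for some $0\le y_i\le s\max(w_i,\eta)$.

Choose $m_n\to\infty$ so slowly that $\sum_{i\le m_n}|w_ix_i^2-\beta_i^3|\to0$. On $\mathcal I=\{i>m_n\}$ we have $\max(w_i+|x_i|)\to0$ and $\sum w_ix_i^2\to\kappa$. There the first sum has vanishing jumps, and its bracket $\sum w_ix_i^2(s\wedge\xi^n_i)$ tends to $\kappa s$ in $L^1$. By the martingale central limit theorem [20], it converges to $\sqrt\kappa B$. The second sum vanishes, and the third tends to $-\kappa s^2/2$.

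By the three bounds, the indices $m<i\le m_n$ are uniformly negligible as $n\to\infty$ and then $m\to\infty$. The terms with $i\le m$ are independent of the others. They converge to $\beta_i(\mathbf 1\{\xi_i\le s\}-\beta_is)$, and these limits have distinct jump times. This proves convergence for $F=\emptyset$. A general $F$ changes only finitely many of the first terms, so the convergence is joint in $F$.

Use the same split for $\sum x_i^2\chi_i(s)$. The part with $i>m_n$ has mean tending to $\kappa s$ and variance at most $s\sum w_ix_i^4\to0$. The middle part has mean at most $s\sum w_ix_i^2$, and the first $m$ terms converge. ∎

## 4. The exploration

A half-edge is *active* if it is unpaired and its vertex has been discovered. If there is an active half-edge, one step takes such a half-edge, **on the right if possible**, and reveals its partner. Either this discovers a new vertex, or the partner is active and we have a *surplus edge*. If no half-edge is active, the step discovers a new *root*.

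Given the past, a vertex discovered by pairing is chosen proportionally to degree among the undiscovered vertices of its side. We may therefore toss a separate coin to decide whether a pairing is surplus and, if it is not, take the first undiscovered vertex in the size-biased order. By lack of memory of the clocks, this stays valid if prescribed vertices are taken out of turn.

We use two rules for choosing roots.

- In the **standard exploration**, the root is the first undiscovered left vertex. Here $F=\emptyset$.
- The **hub exploration** uses a fixed list of hubs $v_1,\dots,v_m$. Stage $j$ explores the component of $v_j$, unless $v_j$ has already been discovered. During that stage $F=F_j:=\{v_1,\dots,v_j\}$. We stop after stage $m$.

At a given step, let $c$ be the number of roots, $S$ the number of surplus edges, and $q_\sigma$ the number of discovered vertices on side $\sigma$. Let $a_\sigma A_\sigma$ be the number of active half-edges on that side. Let $b_\sigma z_\sigma$ be the rank of the last vertex taken from its order, or 0 if there is none. Then $q_\sigma=b_\sigma z_\sigma$ in the standard exploration, and $q_\sigma=b_\sigma z_\sigma+O(1)$ in the hub exploration.

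The number of revealed edges is $q_L+q_R-c+S$. The discovered vertices on side $\sigma$ have total degree $a_\sigma X_\sigma^{n,F}(z_\sigma)+\mu_\sigma q_\sigma$. Subtracting and using (2) gives
$$A_\sigma=X^{n,F}_\sigma(z_\sigma)+\frac{z_\sigma-rz_{\bar\sigma}}{\varepsilon^2}+\frac{c-S}{a_\sigma}+o(1). \tag{6}$$
The error is zero in the standard exploration, and is $O(\mu_\sigma/a_\sigma)$ in the hub exploration.

Write $|z|=z_L+z_R$ and $H=A_L+A_R$. Adding the two identities gives
$$H=Z+h(c-S)+o(1),\qquad Z:=\sum_\sigma X_\sigma^{n,F}(z_\sigma)+\Lambda|z|. \tag{7}$$
In the standard exploration, at step $k$,
$$0\le hc(k)+\min_{j\le k}(Z-hS)(j)\le h. \tag{8}$$
Indeed, $(Z-hS)(j)=H(j)-hc(j)\ge-hc(k)$. At the last $j\le k$ with $H(j)=0$ we have $c(j)\ge c(k)-1$, which gives the upper bound.

Let $\tau_T$ be the first step with $|z|\ge T$, or the final step if that comes earlier. By Lemma 3 and (3), the total degree discovered by time $\tau_T$ is $o_P(N)$.

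**Lemma 4.** *If $\lambda>-\infty$, then in either exploration $\max_{k\le\tau_T}H(k)$ and $S(\tau_T)$ are $O_P(1+|\Lambda|)$.*

*Proof.* Lemma 3 gives $\max|Z|=O_P(1+|\Lambda|)$. In the standard exploration, (7), (8) and the monotonicity of $S$ give $H\le2\max|Z|+h$. In the hub exploration, use (7) and $c\le m$.

Now stop at $\tau_T$, or when $H>M$, or when the undiscovered degree on one side falls below $N/2$. Before that time, consider a pairing whose partner lies on side $\sigma$. Its probability of being surplus is at most $2Ma_\sigma/N=2M/b_\sigma$ times its probability of increasing $q_\sigma$. So the expected surplus at the stopping time is at most $2M(T+1)$. Take $M$ to be a large multiple of $1+|\Lambda|$ and apply Markov's inequality. ∎

**Proof of (D) when $\lambda=+\infty$.** Since $\nu$ is bounded, $\Lambda\to\infty$, $\varepsilon^2\Lambda\le1$, and $r$ is bounded away from zero. Use the standard exploration up to $\tau_T$. Lemma 4 gives $hS=o_P(\Lambda)$, so
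$$H\ge\Lambda|z|-o_P(\Lambda).$$
Thus, with high probability, a single component is being explored from $\tau_1$ to $\tau_T$.

By (8), $hc=o_P(\Lambda)$. Multiplying (6) by $\varepsilon^2$ and using $A_\sigma\ge0$ gives $rz_{\bar\sigma}\le z_\sigma+o_P(1)$. So at $\tau_T$ both coordinates of $z$ are at least $rT/(1+r)-o_P(1)$. As $T$ is arbitrary, (D) follows. ∎

## 5. Subcritical bounds

The bound (9) is from [4, §4.3], following [14]. We include its proof because (10) uses the same count.

**Lemma 5.** *In any bipartite configuration model with $\nu<1$,*
$$\mathbb E\sum_C(k_\sigma(C))_2\le\frac{N\nu_{\bar\sigma}}{1-\nu}, \tag{9}$$
*and, for an absolute constant $K$,*
$$\mathbb E\sum_{C:\,|C|\le N/2}(k_\sigma(C))_3\le K\left(\frac{D_\sigma\nu_{\bar\sigma}^3+D_{\bar\sigma}}{(1-\nu)^3}+\frac{N\nu_{\bar\sigma}}{(1-\nu)^2}\right). \tag{10}$$

*Proof.* Any $\ell$ disjoint left–right pairs of half-edges are all matched with probability $1/(N)_\ell$. Each side has at most $N/2$ vertices of degree at least 2. By Maclaurin's inequality, the number of sequences of $p\le N/2$ distinct vertices of side $\sigma$, each with an ordered pair of its half-edges, is at most
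$$\nu_\sigma^p\prod_{0\le i<p}(N-2i). \tag{11}$$

Consider directed paths of length $2l$ with both ends in $\sigma$. Choose the interior vertices by (11). Then choose the two end half-edges, in at most $(N-2l+2)(N-2l+1)$ ways. After division by $(N)_{2l}$, the expected number of paths is at most
$$N\nu_{\bar\sigma}^l\nu_\sigma^{l-1}\prod_{i=1}^{l-1}\frac{N-2i}{N-2i+1}\le N\nu_{\bar\sigma}\nu^{l-1}.$$
Summing over $l\ge1$ proves (9).

Three vertices counted in (10) are joined by a tree with $\ell\le N/2$ edges. This tree consists of a centre and $j$ paths, or *legs*, ending at the given vertices. Either $j=3$, or $j=2$ and the centre is the third given vertex.

Fix the side of the centre and the lengths of the legs. Suppose the legs have $p$ interior vertices in $\sigma$ and $\bar p$ in $\bar\sigma$. Then $\ell=p+\bar p+j$ and $|p-\bar p|\le3$. For a given centre with given half-edges, (11) bounds the expected number of trees by
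$$\nu_\sigma^p\nu_{\bar\sigma}^{\bar p}\ \frac{\prod_{i<p}(1-2i/N)\prod_{i<\bar p}(1-2i/N)}{\prod_{i<\ell}(1-i/N)}\le2^7\nu_\sigma^p\nu_{\bar\sigma}^{\bar p}.$$
For the last inequality, use $(1-2i/N)^2\le(1-2i/N)(1-(2i-1)/N)$. This cancels all but at most seven factors of the denominator, and each remaining factor is at least $1/2$.

Now sum over the lengths. A leg contributes $\nu_{\bar\sigma}/(1-\nu)$ if the centre is in $\sigma$, and $1/(1-\nu)$ otherwise. The centre and its half-edges can be chosen in $D_\sigma$ or $D_{\bar\sigma}$ ways when $j=3$, and in $N\nu_\sigma$ ways when $j=2$. Since $\nu<1$, this gives (10). ∎

**Proof of (C).** By (9) and (2),
$$b_\sigma^{-2}\,\mathbb E\sum_C(k_\sigma(C))_2\le\frac{\varepsilon^2}{e^{|\lambda_n|\varepsilon^2}-1}\le\frac1{|\lambda_n|}\to0 .$$
As $b_\sigma\to\infty$, (C) follows. ∎

**From now on $\lambda$ is finite.** Stop either exploration at a stopping time with $H=0$ and $|z|=O_P(1)$. Given the past, the undiscovered vertices form a bipartite configuration model $G'$. Primes denote its parameters and its conditional law.

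Let $u_\sigma$ be the sum of $(d_v-\mu_\sigma)^2/a_\sigma^2$ over discovered $v\in\sigma$. Lemma 3 gives $u_\sigma=O_P(1)$ and $N'/N\to1$ in probability. Since $\sum_{v\in\sigma}d_v(d_v-\mu_\sigma)=0$,
$$N'(\nu'_\sigma-\nu_\sigma)=-a_\sigma^2u_\sigma-\mu_\sigma a_\sigma X_\sigma^{n,F}(z_\sigma).$$
Therefore
$$\nu'_\sigma=\nu_\sigma\big(1-\varepsilon^2(u_\sigma+o_P(1))\big). \tag{12}$$
In particular, $N'\ge N/2$ and $\nu_\sigma'\le2\nu_\sigma$ with high probability. We work on this event.

**Lemma 6.** *Fix $y,\delta>0$. On the event $1-\nu'\ge y\varepsilon^2$,*
$$\mathbb E'\sum_{C\subset G'}(k_\sigma(C))_2\le Kb_\sigma^2/y. \tag{13}$$
*If in addition all hubs in a fixed finite set $F^*$ have been discovered, then*
$$\mathbb P'\big(\exists C\subset G':k_\sigma(C)\ge\delta b_\sigma\big)\le\frac K{(y\delta)^3}\Big(1-\sum_{v\in F^*}\beta_v^3\Big)+o(1). \tag{14}$$
*The constant $K$ does not depend on $y$, $\delta$, $F^*$ or the stopping time.*

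*Proof.* The bound (13) follows from (9) and (2). It shows that a component with more than $N'/2$ vertices has conditional probability $O(b^2/(yN^2))=o(1)$.

For the other components, apply (10) to $G'$ and divide by $b_\sigma^3$. By (2),
$$\frac1{\varepsilon^2b_\sigma}=\frac1{ra_{\bar\sigma}},\qquad \frac{\nu_{\bar\sigma}}{\varepsilon^2b_\sigma}=\frac\nu{a_\sigma},\qquad \frac{N\nu_{\bar\sigma}}{\varepsilon^4b_\sigma^3}=\frac\nu{ra_{\bar\sigma}}\to0 .$$
The result is thus at most $Ky^{-3}(D_L'/a_L^3+D_R'/a_R^3)+o(1)$. By (4), the bracket is at most $1-\sum_{v\in F^*}\beta_v^3+o(1)$. Markov's inequality gives (14). ∎

## 6. The case $\varepsilon_0=0$

**Lemma 7.** *Suppose $\lambda<\theta$. Almost surely $I(t)\to-\infty$, and $W(t)\ge W(t-)>I(t)$ at every point $t$ of every excursion.*

*Proof.* We have $\operatorname{Var}W(t)\le t$ and
$$\frac{\mathbb EW(t)}t=\lambda-\frac{\kappa t}2-\sum_v\beta_v^2\big(1-\phi(\beta_vt)\big)\longrightarrow\lambda-\theta<0 .$$
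This proves the first claim.

Realise $\xi_v$ as the first point of a Poisson process $P_v$ of rate $\beta_v$. Consider the Lévy process
$$\mathcal L(t)=\sqrt\kappa B(t)+\lambda t+\sum_v\beta_v(P_v(t)-\beta_vt).$$
The difference $\mathcal L-W=\kappa t^2/2+\sum_v\beta_v(P_v(t)-1)^+$ is finite and nondecreasing. All jumps of $W$ are positive and are jumps of $\mathcal L$.

If $\theta=\infty$, then $\mathcal L$ has unbounded variation, so $\liminf_{t\downarrow0}\mathcal L(t)/t=-\infty$ [17, Theorem 47.1]. Otherwise $\mathcal L$ has bounded variation, and $\mathcal L(t)/t$ tends to its drift $\lambda-\theta<0$ as $t\downarrow0$ [17, Theorem 43.20]. By the strong Markov property of $\mathcal L$, the process $W$ therefore takes values below $W(\tau)$ immediately after any finite stopping time $\tau$.

For rational $s>0$, let $\tau$ be the increasing limit of the stopping times $\inf\{t\ge s:W(t)\le I(s)+1/j\}$. Quasi-left-continuity of $\mathcal L$ gives $W(\tau)\le I(s)$ on $\{\tau<\infty\}$. Hence $I(t)<I(s)$ for all $t>\tau$.

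Suppose $W(t-)\le I(t)$ at a point $t$ of an excursion. Choose a rational $s<t$ in that excursion. Then $\tau\le t$, which contradicts the constancy of $I$ just after $t$. ∎

We use the standard exploration throughout this section.

**Step 1: the walk.** Here $r\to1$ and $\Lambda\to\lambda/2$. By Lemma 4 and (8), the quantities $H$, $S$ and $hc$ are $O_P(1)$ up to $\tau_T$. Thus (6) gives $z_\sigma-rz_{\bar\sigma}=O_P(\varepsilon^2)$, uniformly up to $\tau_T$. The step number is $k=b_Lz_L+b_Rz_R+S$. It follows that, for both sides,
$$z_\sigma(\lfloor bt\rfloor)\to t\quad\text{locally uniformly in probability}. \tag{15}$$
The processes $X_L^\emptyset$ and $X_R^\emptyset$ have no common jumps. Lemma 3 therefore gives $Z(\lfloor b\,\cdot\rfloor)\Rightarrow W$. By (7) and (8),
$$\big(H(\lfloor b\,\cdot\rfloor),\ hc(\lfloor b\,\cdot\rfloor)\big)\Rightarrow(W-I,\ -I). \tag{16}$$

If $\lambda\ge\theta$, then $\kappa=0$ and $W(t)=(\lambda-\theta)t+\sum_v\beta_v\mathbf 1\{\xi_v\le t\}$. There is at least one hub $v$, and $W-I\ge\beta_v$ after time $\xi_v$. So (15) and (16) prove (D) in this case. Assume from now on that $\lambda<\theta$.

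**Step 2: the surplus.** Generate the surplus coins from a unit-rate Poisson process $\Pi$, independent of the two orders. At a step with conditional surplus probability $p<1$, advance a counter $\Gamma$ by $-\log(1-p)$. Declare a surplus edge if $\Pi$ has a point in the interval just covered.

A left half-edge is selected only when $A_R=0$, so such a step is never surplus. Let $J$ count the steps that select a right half-edge. Then $J=q_L-c+S$. Since $c=O_P(a_R)=o_P(b_L)$, we get $J(\lfloor bt\rfloor)/b_L\to t$.

At such a step $p=(1+o_P(1))A_L/b_L$, uniformly on bounded time intervals. Hence
$$\Gamma(\lfloor bt\rfloor)=\frac{1+o_P(1)}{b_L}\sum_{j<\lfloor bt\rfloor}\big(H(j)-A_R(j)\big)\big(J(j+1)-J(j)\big).$$
After a right vertex of degree $d$ is discovered, $a_RA_R$ takes the values $d-1,\dots,1,0$. Therefore
$$\frac1{b_L}\sum_{j<\lfloor bt\rfloor}A_R(j)\le\frac{2a_R^2U_R^n(z_R)+2\nu_R^2q_R}{a_Rb_L}=O_P\Big(\varepsilon^2+\frac{\nu_R}{a_R}\Big)=o_P(1),$$
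where $z_R$ and $q_R$ are evaluated at step $\lfloor bt\rfloor$. Thus, jointly with (16),
$$\Gamma(\lfloor bt\rfloor)\Rightarrow\int_0^t(W-I).$$

The increments of $\Gamma$ tend to zero uniformly. So with high probability $S=\Pi(\Gamma)$ on bounded time intervals. By (15), the limit $W$ is obtained from the limits of the two orders alone. It is therefore independent of $\Pi$.

**Step 3: early components.** By Skorokhod's theorem, suppose that these limits hold almost surely. Fix an excursion $e=(t_0,t_1)$. By Lemma 7, $W-I$ is bounded away from zero on each compact subinterval of $e$. For large $n$, that subinterval therefore lies within the exploration of a single component.

By maximality of $e$, the function $I$ is not constant just after $t_1$, nor just before $t_0$ if $t_0>0$. By (16), new roots are chosen there. So the rescaled exploration interval of this component converges to $e$. By (15) and Step 2, its sizes and surplus converge to $((|e|,|e|),S_e)$.

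Conversely, suppose that the rescaled intervals of some components converge to an interval of positive length. Since $c$ is constant while a component is explored, $I$ is constant on the limit interval. So these components are among those just found.

Let $\rho$ be the first step at or after $bT$ with $H=0$. Since $I(t)\to-\infty$, the ratio $\rho/b$ is tight. For all but countably many $T$, almost surely no excursion starts at $T$. For such $T$, we have shown that the components explored by step $\rho$ converge to the excursions starting before $T$.

**Step 4: late components.** Let $G'$ be the graph left at step $\rho$. By (12) and (15),
$$\frac{1-\nu'}{\varepsilon^2}=u_L+u_R-\lambda+o_P(1)\ \ge\ U^n_L(T/2)+U_R^n(T/2)-\lambda+o_P(1).$$
Almost surely $U_L(s)+U_R(s)\uparrow\theta$ as $s\to\infty$. So for every $y\in(0,\theta-\lambda)$, the event $1-\nu'\ge y\varepsilon^2$ has probability tending to 1, as $n\to\infty$ and then $T\to\infty$. In the same limit, any fixed finite set of hubs has been discovered.

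If $\theta=\infty$, then $y$ can be arbitrarily large. So (13) gives, for every $\delta>0$,
$$\lim_{T\to\infty}\limsup_n\mathbb P\Big(\sum_{C\subset G'}(k_\sigma(C))_2\ge\delta b_\sigma^2\Big)=0. \tag{17}$$
If $\theta<\infty$, then $\sum_v\beta_v^3=1$, and we apply (14) with $F^*$ large. In both cases,
$$\lim_{T\to\infty}\limsup_n\mathbb P\big(\exists C\subset G':k_\sigma(C)\ge\delta b_\sigma\big)=0. \tag{18}$$

By Step 3, an excursion longer than $\delta$ that starts after $T$ produces such a component. So $W$ has only finitely many excursions longer than $\delta$. Step 3 and (18) now prove the first assertion of (A), by the usual approximation theorem [3, Theorem 3.2].

For $\ell^2$ convergence, it remains to control the components with $k_\sigma(C)\le\delta b_\sigma$. Those explored by step $\rho$ contribute at most $\delta z_\sigma(\rho)$ to $\sum_C(k_\sigma(C)-1)^2/b_\sigma^2$. The others are covered by (17). Choosing first $T$ large and then $\delta$ small proves the second assertion.

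**Step 5: excluding short cycles.** Let $Y$ count the cycles of length at most $2g$, a pair of parallel edges being a 2-cycle. Put $m_g=\sum_{j\le g}1/(2j)$. Consider any degree sequences with $\nu\to1$ and $\Delta_\sigma^2=o(N\nu_\sigma)$ on both sides. We claim that $\mathbb E(Y)_j\to m_g^j$ for every $j$.

Fix a bipartite multigraph with $\ell$ edges and minimum degree at least 2. Its expected number of labelled copies is at most $1/(N)_\ell$ times a product of one factor $\sum_{v\in\sigma}(d_v)_k$ for each vertex of side $\sigma$ and degree $k$. Each factor satisfies
$$\sum_{v\in\sigma}(d_v)_k\le(N\nu_\sigma)^{k/2}\big(\Delta_\sigma^2/(N\nu_\sigma)\big)^{k/2-1}.$$
So the expectation tends to 0 if some degree is at least 3. If all degrees are 2, it tends to 1, because repeated vertices are negligible. Two distinct intersecting cycles create a vertex of degree at least 3, and a $2j$-cycle has $2j$ side-preserving automorphisms. This proves the claim. Consequently $\mathbb EY\to m_g$ and $\mathbb P(Y=0)\to e^{-m_g}$.

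By (3), (12) and $\varepsilon\to0$, this applies to $G$, and in probability to $G'$. The difference $Y-Y'$ is nonnegative and is determined by the first $\rho$ steps. Fatou's lemma gives $\mathbb E(Y-Y')\to0$. Hence
$$\mathbb P(Y=0\mid\text{first }\rho\text{ steps})\to e^{-m_g}\quad\text{in probability}.$$
Conditioning on $Y=0$ therefore changes the law of the first $\rho$ steps by $o(1)$ in total variation. It increases the probabilities in (17) and (18) by at most a bounded factor. This completes the proof of (A). ∎

## 7. The case $\varepsilon_0>0$

Here $\kappa=0$ and $\theta<\infty$. Enumerate the hubs as $v_1,v_2,\dots$, and use the hub exploration with the first $m$ of them. If there are finitely many hubs, "$m\to\infty$" means that we take them all.

By Lemma 3, $M^{n,F}_\sigma(s):=X_\sigma^{n,F}(s)+\theta_\sigma s$ converges to the nondecreasing process
$$M^F_\sigma(s)=\sum_{v\in\sigma}\beta_v\mathbf 1\{v\in F\text{ or }\xi_v\le s\}.$$
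By (6) and Lemma 4, uniformly up to $\tau_T$,
$$A_\sigma=M_\sigma^{n,F}(z_\sigma)+\varepsilon_0^{-2}(\alpha_\sigma z_\sigma-r_0z_{\bar\sigma})+o_P(1). \tag{19}$$

**Proof of (D) when $\alpha_L\alpha_R\ge r_0^2$.** Take $m=1$. By (19),
$$\alpha_RA_L+r_0A_R\ge\min(\alpha_R,r_0)\,\beta_{v_1}-o_P(1).$$
The constant on the right is positive. So with high probability the exploration reaches $|z|\ge T$. At that step, $A_\sigma\ge0$ and (19) give
$$(1+r_0)z_\sigma\ge r_0T-\varepsilon_0^2\sup_{s\le T+1}M_\sigma^{n,F}(s)-o_P(1).$$
Dominated convergence shows that $\mathbb EM_\sigma^F(T)=o(T)$ as $T\to\infty$. Hence both rescaled sizes of the component of $v_1$ diverge. This was the last case of (D). ∎

**Proof of (B).** The matrix $Q$ has nonnegative entries. Let $M^{n,F}(z)$ be the vector with coordinates $M_\sigma^{n,F}(z_\sigma)$. Multiplying (19) by $Q$ gives
$$0\le QA=QM^{n,F}(z)-z+o_P(1), \tag{20}$$
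coordinatewise. At the end of each stage, $A=0$.

*Describing $\mathcal H$ by clocks.* For $\delta\ge0$, let $\mathcal A^\delta(F)$ be the smallest set $\mathcal A\supseteq F$ of hubs such that
$$v\in\sigma\ \text{ and }\ \xi_v<(Q\mathbf w(\mathcal A))_\sigma+\delta\quad\Longrightarrow\quad v\in\mathcal A. \tag{21}$$
Put $\zeta^\delta(F)=Q\mathbf w(\mathcal A^\delta(F))+(\delta,\delta)$.

Mark each vertex $v$ of $\mathcal H$ independently with probability $1-e^{-\delta\beta_v}$. Then $\mathcal A^\delta(F)$ has the law of the union of the components of $\mathcal H$ that meet $F$ or contain a mark. For $\delta=0$, this holds jointly for $F_1,\dots,F_m$.

To see this for finitely many hubs, process the members of $\mathcal A$ one at a time. Processing $u\in\sigma'$ raises the threshold on side $\sigma$ by $Q_{\sigma\sigma'}\beta_u$. By lack of memory, this captures each remaining $v\in\sigma$ independently with probability $1-\exp(-Q_{\sigma\sigma'}\beta_u\beta_v)$. That is exactly a search of $\mathcal H$. For infinitely many hubs, both constructions are increasing limits of their finite restrictions, because the inequality in (21) is strict.

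Aldous [1, §4.2] proved that if $\beta\in\ell^2$ and $t<\infty$, then the graph with independent edge probabilities $1-e^{-t\beta_u\beta_v}$ almost surely has square-summable component weights. By domination, the same is true of $\mathcal H$. Given $\mathcal H$, the expected total weight of the marked components is at most $\delta\sum_{\mathcal K}\|\mathbf w(\mathcal K)\|_1^2$. So $\zeta^\delta(F)$ is finite and converges in law to $\zeta^0(F)$ as $\delta\downarrow0$. By monotonicity,
$$\zeta^\delta(F)\downarrow\zeta^0(F)\quad\text{almost surely}. \tag{22}$$

*Components of the first $m$ hubs.* Let $z^{n,j}$ be the value of $z$ at the end of stage $j$. We show that $(z^{n,j})_{j\le m}\Rightarrow(\zeta^0(F_j))_{j\le m}$. By Skorokhod's theorem, assume that almost surely the processes $M^{n,F_j}$ converge and the errors in (20) vanish for every integer $T$.

For the upper bound, write $\zeta=\zeta^\delta(F_j)$ with $\delta>0$. Suppose that some coordinate $z_\sigma$ exceeds $\zeta_\sigma-\delta/2$ during the first $j$ stages, and consider the first such step. For large $n$, both coordinates of $z$ are then at least $\delta/3$ below those of $\zeta$. By (21),
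$$M^{n,F}(z)\le\mathbf w(\mathcal A^\delta(F_j))+o(1).$$
Now (20) gives $z_\sigma\le\zeta_\sigma-\delta+o(1)$, which is impossible for large $n$. With (22), this shows that $\limsup z^{n,j}\le\zeta^0(F_j)$.

For the lower bound, let $z^*$ be a limit point of $z^{n,j}$. Let $\mathcal A^*$ consist of $F_j$ and all hubs $v\in\sigma$ with $\xi_v<z^*_\sigma$. Since $A=0$ at the end of the stage, (20) gives $z^*\ge Q\mathbf w(\mathcal A^*)$. So $\mathcal A^*$ satisfies (21) with $\delta=0$. By minimality it contains $\mathcal A^0(F_j)$, and hence $z^*\ge\zeta^0(F_j)$.

Take increments in $j$. The rescaled sizes of the components of $G$ meeting $F_m$ then converge to the vectors $Q\mathbf w(\mathcal K)$, over the components $\mathcal K$ of $\mathcal H$ meeting $F_m$.

*The other components.* Let $G'$ be the graph left after stage $m$. By (12),
$$\nu'\le r_0^{-2}\prod_\sigma\Big(1-\varepsilon_0^2\sum_{v\in F_m\cap\sigma}\beta_v^2\Big)+o_P(1).$$
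As $m\to\infty$, the main term tends to $\alpha_L\alpha_R/r_0^2<1$. So for all large $m$, (14) applies with one fixed $y>0$ and $F^*=F_m$. Its bound tends to zero because $\sum_v\beta_v^3=1$. Letting $m\to\infty$ proves (B) and completes the proof of Theorem 1. ∎

## 8. Proof of Corollary 2

Condition on the number $M\sim\operatorname{Bin}(N/2,p)$ of retained edges. Subdivide each retained edge, and attach a leaf to each remaining half-edge. The result is a bipartite configuration model with left degrees $(d_i)$, with $M$ right vertices of degree 2 and $N-2M$ of degree 1. Cluster sizes become the numbers $k_L(C)$, and surpluses are unchanged.

With $\hat p=2M/N$, we have $\nu_L=\nu_*$, $\nu=\hat p\nu_*$ and $V_R=N\hat p(1-\hat p)$. Also $\nu_*\ge1-o(1)$, so $a\to\infty$. Since $a^3=V_L+N\nu_*(\nu_*-1)$,
$$N\nu_*^2(1-p)\le a^3+O(a^2).$$
Therefore
$$\frac{\operatorname{Var}\nu}{\omega^2}=\frac{2\nu_*^2p(1-p)}{N\omega^2}=O(\nu_*/a)\to0,$$
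and $\nu=1+(\lambda+o_P(1))\omega$. It follows that
$$a_L^3=V_L+\nu^{-1/2}N\nu_*(\nu_*-\nu)=a^3+O_P(a^2\nu_*).$$

Thus, in probability, $a_L\sim a$, $\varepsilon^2\sim\omega$, $\lambda_n\to\lambda$ and $a_R\sim a/\nu_*\to\infty$. There are no right hubs, and Theorem 1(A) applies conditionally on $M$.

When $p=1$, the original graph is simple exactly when its subdivision has no cycle of length at most 4. This is the case $g=2$ of (A). ∎

## References

1. D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, *Ann. Probab.* 25 (1997).
2. D. Aldous and V. Limic, The entrance boundary of the multiplicative coalescent, *Electron. J. Probab.* 3 (1998).
3. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
4. D. Clancy, Jr., Near-critical bipartite configuration models and their associated intersection graphs, arXiv:2410.11975.
5. D. Clancy, Jr., Component sizes of rank-2 multiplicative random graphs, arXiv:2410.09224.
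6. D. Clancy, Jr., V. Konarovskyi and V. Limic, Degree corrected stochastic block models: excursion representation, preprint.
7. S. Dhara, R. van der Hofstad and J. van Leeuwaarden, Critical percolation on scale-free random graphs: new universality class for the configuration model, arXiv:1909.05590.
8. S. Dhara, R. van der Hofstad, J. van Leeuwaarden and S. Sen, Critical window for the configuration model: finite third moment degrees, *Electron. J. Probab.* 22 (2017).
9. S. Dhara, R. van der Hofstad, J. van Leeuwaarden and S. Sen, Heavy-tailed configuration models at criticality, *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020).
10. L. Federico, Critical scaling limits of the random intersection graph, arXiv:1910.13227.
11. H. Hatami and M. Molloy, The scaling window for a random graph with a given degree sequence, arXiv:0907.4211.
12. R. van der Hofstad, S. Janson and M. Luczak, Component structure of the configuration model: barely supercritical case, arXiv:1611.05728.
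13. R. van der Hofstad, J. Komjáthy and V. Vadon, Phase transition in random intersection graphs with communities, *Random Structures Algorithms* 60 (2022).
14. S. Janson, Susceptibility of random graphs with given vertex degrees, *J. Comb.* 1 (2010).
15. A. Joseph, The component sizes of a critical random graph with given degree sequence, *Ann. Appl. Probab.* 24 (2014).
16. O. Riordan, The phase transition in the configuration model, *Combin. Probab. Comput.* 21 (2012).
17. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
18. M. Wang, Large random intersection graphs inside the critical window and triangle counts, arXiv:2309.13694.
19. W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
20. W. Whitt, Proofs of the martingale FCLT, *Probab. Surv.* 4 (2007).
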